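\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\mR}{\mathcal{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\cN}{\mathbb{C}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\uS}{\mathbb{S}}
\newcommand{\cB}{\overline{B}}

\title[A short proof of a range description]{A short proof of the range description for a spherical mean transform on hyperbolic spaces and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L.~V.~Nguyen characterized the means, over spheres centered on the boundary of a hyperbolic ball, of the smooth functions supported in that ball. We give a short proof of his theorem. An explicit polynomial in the radial Laplacian brings each spherical harmonic of the data into the range, and the maximum principle removes the factors of this polynomial one at a time.

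The method also applies to spheres of every dimension $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $n\geq 2$ and $\rho=(n-1)/2$. We realize the hyperbolic space as the hyperboloid
$$\Hs^n=\{x=(x_0,x')\in\rN\times\rN^n:\ x_0^2-|x'|^2=1,\ x_0>0\},$$
with origin $o=(1,0)$ and geodesic distance $d$. Polar coordinates are given by $x=(\cosh s,\theta\sinh s)$, where $s=d(o,x)$ and $\theta\in\uS^{n-1}$. In these coordinates
\begin{equation}\label{E:Polar}
\Delta=\partial_s^2+(n-1)\coth(s)\,\partial_s+\sinh^{-2}(s)\,\Delta_{\uS^{n-1}}.
\end{equation}
The radial part of $\Delta$, acting in a separate variable $r$, is
$$L=\partial_r^2+(n-1)\coth(r)\,\partial_r=w^{-1}\partial_r\, w\,\partial_r,\qquad w(r)=\sinh^{n-1}(r).$$
A sphere of radius $r$ has area $\omega w(r)$, where $\omega$ is the area of $\uS^{n-1}$.

For $f\in C^\infty(\Hs^n)$, let $\mR f(x,r)$ be the average of $f$ over the sphere with center $x$ and radius $|r|$. This function is smooth on $\Hs^n\times\rN$ and even in $r$. The transform $\mR$ commutes with isometries and satisfies the Darboux equation \cite[Ch.~II]{Hel}:
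\begin{equation}\label{E:Darb}
L\mR f=\Delta\mR f=\mR\Delta f,\qquad \mR f(\cdot,0)=f.
\end{equation}
Let $B$ be the open ball of radius $R>0$ about $o$, and $S=\partial B$. We write $C_0^\infty(\cB)$ for the smooth functions on $\Hs^n$ that vanish outside $B$, and $\mR_Sf$ for the restriction of $\mR f$ to $S\times[0,\infty)$. The problem is to describe the image of $C_0^\infty(\cB)$ under $\mR_S$.

The Euclidean version of this problem comes from thermoacoustic tomography. It was solved in the plane by Ambartsoumian and Kuchment \cite{AK}, in odd dimensions by Finch and Rakesh \cite{FR}, and in all dimensions by Agranovsky, Kuchment, and Quinto \cite{AKQ}. In even dimensions these descriptions contained a moment condition, which Agranovsky, Finch, and Kuchment \cite{AFK} showed to be redundant. Agranovsky and Nguyen \cite{AN} gave a direct proof of the resulting theorem, and Nguyen \cite{Ng} carried that proof over to $\Hs^n$. Euclidean range conditions of other types appear in \cite{AAKS1,AAKS2,KK}.

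Two conditions are necessary for $g=\mR_Sf$ with $f\in C_0^\infty(\cB)$. The ball has diameter $2R$, and $f$ vanishes to infinite order on $S$. So $g$ is smooth, is zero for $r\geq 2R$, and vanishes to infinite order at $r=0$. We express these properties by writing $g\in C_0^\infty(S\times[0,2R])$.

For the second condition, let $h_\lambda$, $\lambda\in\cN$, be the unique smooth even solution of
$$Lh_\lambda=\mu h_\lambda,\qquad h_\lambda(0)=1,\qquad\text{where }\mu=\mu(\lambda)=-\rho^2-\lambda^2.$$
Let $\mC_\tau$ be the space of smooth even functions on $\rN$ that vanish for $|r|\geq\tau$, and let $\mC=\bigcup_{\tau>0}\mC_\tau$. For $v\in\mC$, put
$$\widehat v(\lambda)=\int_0^\infty v(r)h_\lambda(r)w(r)\,dr.$$
Integration by parts gives $\widehat{Lv}=\mu\widehat v$. Hence, by (\ref{E:Darb}),
\begin{equation}\label{E:Eig}
\Delta\widehat{\mR f}(\cdot,\lambda)=\mu\,\widehat{\mR f}(\cdot,\lambda).
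\end{equation}
Let $\{\varphi_k\}$ be an orthonormal basis of $L^2(B)$ made of Dirichlet eigenfunctions, with $\Delta\varphi_k=\mu(\lambda_k)\varphi_k$. Green's formula for $\varphi_k$ and $\widehat{\mR f}(\cdot,\lambda_k)$ gives $\int_S\widehat g(\cdot,\lambda_k)\,\partial_\nu\varphi_k\,d\sigma=0$, where $\nu$ is the outer normal. This proves the necessity part of the following theorem.

\begin{theorem}[Nguyen {\cite[Theorem 1.1]{Ng}}]\label{T:Main}
A function $g$ on $S\times[0,\infty)$ equals $\mR_Sf$ for some $f\in C_0^\infty(\cB)$ if and only if it satisfies:
\begin{itemize}
\item[1.] Smoothness and support: $g\in C_0^\infty(S\times[0,2R])$.
\item[2.] Orthogonality: for every $k$,
\begin{equation}\label{E:Orth}
\int_0^\infty\!\!\int_S g(x,r)\,\partial_\nu\varphi_k(x)\,h_{\lambda_k}(r)\,w(r)\,d\sigma(x)\,dr=0.
\end{equation}
\end{itemize}
\end{theorem}

The proof in \cite{Ng} first extends $g$ to a solution $U$ of the Darboux equation in $B$. It then shows that $U(\cdot,0)$ vanishes to infinite order on $S$. This is the hard step: for each harmonic of degree $m$, one must derive a $2m\times 2m$ linear system for the boundary derivatives and prove it nonsingular \cite[\S2.2, \S3, Appendix]{Ng}. A unique continuation argument then identifies $U$ with a spherical mean.

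We keep the function $U$, whose use goes back to \cite{FR,AKQ}, but construct it without Paley--Wiener theory. The other two steps are replaced by two observations about the spherical harmonic components $U_Y$ of $U$.
\begin{itemize}
\item There is an explicit polynomial $P_m$, with nonnegative roots, such that $P_m(L)U_Y$ is the spherical mean of an explicit function in $C_0^\infty(\cB)$.
\item A factor $L-\kappa$ with $\kappa\geq0$ can be cancelled, because a decaying solution of $\Delta F=\kappa F$ outside $B$ that vanishes on $S$ is zero.
\end{itemize}
No linear system arises, and the vanishing on $S$ comes together with the identification of $U$. We use no result of the range papers above, only textbook facts that are stated where needed.

Theorem \ref{T:Main} is proved in Sections \ref{S:Proof} and \ref{S:Lemma}. Section \ref{S:Sphere} treats the sphere.

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

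Let $g$ satisfy the two conditions. We extend it evenly in $r$, which keeps it smooth. Set
$$\mM=\{\mR f|_{\cB\times\rN}:\ f\in C_0^\infty(\cB)\}.$$
We have to find an element of $\mM$ that equals $g$ on $S\times\rN$.

\subsection{The internal solution}

\begin{prop}\label{P:Int}
There is a function $U\in C^\infty(\cB\times\rN)$ such that
$$U=g\ \text{ on }S\times\rN,\qquad U(x,\cdot)\in\mC_{R+d(o,x)},\qquad \Delta\widehat U(\cdot,\lambda)=\mu\,\widehat U(\cdot,\lambda).$$
\end{prop}

As in \cite{Ng}, we pass to a wave equation. The tool is the classical Abel transform (see \cite{Ko}), and we include a proof of what we need about it.

\begin{lemma}\label{L:Abel}
There is a linear map $\mA:\mC\to\mC$, bijective on each $\mC_\tau$, such that
\begin{equation}\label{E:Abel}
\widehat v(\lambda)=\int_0^\infty \mA v(t)\cos(\lambda t)\,dt.
\end{equation}
In particular, $\widehat v$ determines $v$. On each $\mC_\tau$, both $\mA$ and $\mA^{-1}$ preserve smooth dependence on parameters.
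\end{lemma}

\begin{proof}
Put $z=\cosh r$. The operator $\partial_z=(\sinh r)^{-1}\partial_r$ preserves smooth even functions, with or without parameters. So these are exactly the functions $v(r)=v^*(\cosh r)$ with $v^*$ smooth on $[1,\infty)$. Define $J:\mC_\tau\to\mC_\tau$ by
$$(Jv)^*(z)=\int_{\rN}v^*(z+\xi^2/2)\,d\xi.$$
It commutes with $\partial_z$, and polar coordinates in the plane give $(J^2v)^*(z)=2\pi\int_z^\infty v^*$. Thus $J$ has the inverse $-(2\pi)^{-1}\partial_zJ$. Both operators preserve smooth dependence on parameters. We take $\mA=2\omega^{-1}J^{n-1}$.

To verify (\ref{E:Abel}), write the points of the upper half-space model as $y=(e^{t/2}\xi,e^t)$, with $\xi\in\rN^{n-1}$ and $o=(0,1)$. Then $\cosh d(o,y)=\cosh t+|\xi|^2/2$, and the volume element is $e^{-\rho t}d\xi\,dt$. The function $e^{(\rho+i\lambda)t}$ is an eigenfunction of $\Delta$ with eigenvalue $\mu$, so by (\ref{E:Darb}) its spherical means about $o$ are $h_\lambda$. Integrating it against $v(d(o,y))$ gives
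$$\omega\,\widehat v(\lambda)=\iint v^*(\cosh t+|\xi|^2/2)\,e^{i\lambda t}\,d\xi\,dt=\int_\rN J^{n-1}v(t)\,e^{i\lambda t}\,dt,$$
which is (\ref{E:Abel}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Int}]
Consider the problem
$$V_{tt}=(\Delta+\rho^2)V\ \text{ in }B\times\rN,\qquad V=\mA g\ \text{ on }S\times\rN,\qquad V=0\ \text{ for }t\geq2R.$$
The boundary data are smooth and vanish for $t\geq 2R$, so all compatibility conditions hold. Such a problem has a solution $V\in C^\infty(\cB\times\rN)$. Solutions are determined by their Cauchy and boundary data, and propagate with speed at most one (\cite[\S7.2]{Ev}, \cite[Ch.~2]{Ta}). In particular, $V(x,t)=0$ when $2R-t\leq d(x,S)$, that is, when $t\geq R+d(o,x)$.

By Green's formula, $v_k(t)=\int_BV(x,t)\varphi_k(x)\,dx$ satisfies
$$v_k''+\lambda_k^2v_k=-\int_S\mA g(x,t)\,\partial_\nu\varphi_k(x)\,d\sigma(x).$$
Multiply by $\cos(\lambda_kt)$ and integrate over $t>0$. The left side gives $-v_k'(0)$, and the right side gives $0$ by (\ref{E:Abel}) and (\ref{E:Orth}). Hence $V_t(\cdot,0)=0$. Then $V(x,t)-V(x,-t)$ has zero Cauchy and boundary data, so $V$ is even in $t$.

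Thus $V(x,\cdot)\in\mC_{R+d(o,x)}$, and $U=\mA^{-1}V$ has the first two properties. By (\ref{E:Abel}), the third is the cosine transform of the wave equation.
\end{proof}

\subsection{A single spherical harmonic}

Fix a real orthonormal basis of $L^2(\uS^{n-1})$ made of spherical harmonics. For an element $Y$ of this basis, of degree $m$, the $Y$-component of $U$ is
$$U_Y(x,r)=u(s,r)Y(\theta),\qquad u(s,r)=\int_{\uS^{n-1}}U\big((\cosh s,\eta\sinh s),r\big)Y(\eta)\,d\eta.$$
The function $u$ is smooth on $[0,R]\times\rN$. Put
$$\kappa_j=j(j+n-1),\qquad P_m(\mu)=\prod_{j=0}^{m-1}\frac{\mu-\kappa_j}{n+2j},\qquad P_0=1.$$

\begin{prop}\label{P:Mode}
$P_m(L)U_Y\in\mM$.
\end{prop}

\begin{proof}
We first construct an operator that turns radial functions into multiples of $Y$. For $\zeta\in\cN^n$, the vector field
$$Z_\zeta=(\zeta\cdot x')\,\partial_{x_0}+x_0\,\zeta\cdot\nabla_{x'}$$
is a complex linear combination of infinitesimal isometries of $\Hs^n$, so it commutes with $\Delta$ and $\mR$. If $\zeta\cdot\zeta=0$, it annihilates $\zeta\cdot x'$, and therefore $Z_\zeta^m[\alpha(x_0)]=\alpha^{(m)}(x_0)(\zeta\cdot x')^m$ for every smooth $\alpha$. The functions $(\zeta\cdot\theta)^m$ with $\zeta\cdot\zeta=0$ span the spherical harmonics of degree $m$ \cite[Introduction, \S3]{Hel}. So a linear combination $D$ of the operators $Z_\zeta^m$ satisfies
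\begin{equation}\label{E:D}
D[\alpha(x_0)]=\alpha^{(m)}(\cosh s)\sinh^m(s)\,Y(\theta).
\end{equation}

We apply $D$ to a radial function read off from $u$ at the center of the ball:
$$f_0(x)=a(d(o,x)),\qquad a(r)=\frac1{m!}\,\partial_s^mu(0,r).$$
Since $u(s,r)=0$ for $|r|\geq R+s$, we have $a\in\mC_R$. Hence $f_0$ and $Df_0$ belong to $C_0^\infty(\cB)$. We claim that $\mR Df_0=P_m(L)U_Y$ on $\cB\times\rN$.

Fix $\lambda$ and write $h_\lambda(r)=H(\cosh r)$. By (\ref{E:Eig}), $\widehat{\mR f_0}(\cdot,\lambda)$ is a radial eigenfunction. Its value at $o$ is $\widehat a(\lambda)$, so it equals $\widehat a(\lambda)H(x_0)$. Since $D$ commutes with $\mR$, Lemma \ref{L:Abel} and (\ref{E:D}) reduce the claim to
\begin{equation}\label{E:Fact}
\widehat a(\lambda)\,H^{(m)}(\cosh s)\sinh^m(s)=P_m(\mu)\,\widehat u(s,\lambda),\qquad 0\leq s\leq R.
\end{equation}

Both sides of (\ref{E:Fact}) are $Y$-coefficients of smooth eigenfunctions of $\Delta$ with eigenvalue $\mu$. By (\ref{E:Polar}), both solve
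$$y''+(n-1)\coth(s)\,y'-\frac{m(m+n-2)}{\sinh^2s}\,y=\mu y.$$
The point $s=0$ is regular singular, with exponents $m$ and $2-n-m$. The solutions bounded near $0$ are therefore the multiples of one analytic solution $s^m+O(s^{m+1})$. (If $n=2$ and $m=0$, the second solution is logarithmic.) It thus suffices to compare the coefficients of $s^m$ in (\ref{E:Fact}), which are $\widehat a(\lambda)H^{(m)}(1)$ and $P_m(\mu)\widehat a(\lambda)$.

The equation $Lh_\lambda=\mu h_\lambda$ reads $(z^2-1)H''+nzH'=\mu H$. Differentiating it $j$ times at $z=1$ gives
$$(n+2j)H^{(j+1)}(1)=(\mu-\kappa_j)H^{(j)}(1).$$
Since $H(1)=1$, we get $H^{(m)}(1)=P_m(\mu)$, as required.
\end{proof}

Formula (\ref{E:D}) is a hyperbolic form of Hobson's formula. Its radial part is, up to sign, the formal adjoint of the operator $\mathcal Q_m$ of \cite{Ng}, where the numbers $\kappa_j$ also occur. At $s=R$, identity (\ref{E:Fact}) is the counterpart of the factorization obtained in \cite{AK,AFK} from lower bounds for Bessel functions.

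\subsection{Completion of the proof}\label{S:End}

It remains to cancel the factors of $P_m(L)$. The following lemma, proved in Section \ref{S:Lemma}, does this.

\begin{lemma}\label{L:Div}
Let $W$ be a function on $\cB\times\rN$ with $W(x,\cdot)\in\mC_{2R}$ for $x\in\cB$ and $W(x,0)=0$ for $x\in S$. If $(L-\kappa)W\in\mM$ for some $\kappa\geq0$, then $W\in\mM$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Let $W_0=U_Y$ and $W_{j+1}=(L-\kappa_j)W_j$. Since $g$ vanishes to infinite order at $r=0$, so does $W_j(x,\cdot)$ for every $x\in S$ and every $j$. Proposition \ref{P:Mode} gives $W_m\in\mM$, and $m$ applications of Lemma \ref{L:Div} give $W_0\in\mM$. Thus
$$U_Y=\mR f_Y\ \text{ on }\cB\times\rN,\qquad f_Y\in C_0^\infty(\cB).$$

Setting $r=0$ shows that $f_Y|_{\cB}$ is the $Y$-component of $U(\cdot,0)$. As $f_Y$ vanishes to infinite order on $S$, each derivative $\partial_s^lU(\cdot,0)|_S$ is orthogonal to every $Y$, and so is zero. The extension $f$ of $U(\cdot,0)$ by zero therefore lies in $C_0^\infty(\cB)$. Its expansion $f=\sum_Yf_Y$ converges uniformly, because $f$ is smooth. Hence $\mR f=\sum_YU_Y=U$ on $\cB\times\rN$, and in particular $\mR_Sf=g$.
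\end{proof}

\section{Proof of Lemma \ref{L:Div}}\label{S:Lemma}

We use the decaying fundamental solution of $\Delta-\kappa$. Let $h$ be the smooth even solution of $Lh=\kappa h$ with $h(0)=1$. Since $(wh')'=\kappa wh$ and $\kappa\geq0$, it is nondecreasing on $[0,\infty)$. The second solution
$$E(r)=-h(r)\int_r^\infty\frac{dt}{h(t)^2w(t)}$$
therefore satisfies $|E(r)|\leq\int_r^\infty dt/w(t)$. It follows that $E\to0$ as $r\to\infty$, and that $wE\to0$ and $wE'=(1+wEh')/h\to1$ as $r\to0$. Integrating by parts, we obtain
\begin{equation}\label{E:Fund}
\int_0^\infty E\,\big[(L-\kappa)v\big]\,w\,dr=\Big[w(Ev'-E'v)\Big]_0^\infty=v(0),\qquad v\in\mC.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:Div}]
Let $(L-\kappa)W=\mR f$ on $\cB\times\rN$, with $f\in C_0^\infty(\cB)$. For $x\in\Hs^n$, define
$$F(x)=\int_0^\infty E(r)\,\mR f(x,r)\,w(r)\,dr=\frac1\omega\int_BE(d(x,y))f(y)\,dy.$$
The first expression shows that $F$ is smooth, and the second that $F\to0$ at infinity. By (\ref{E:Darb}) and (\ref{E:Fund}) with $v=\mR f(x,\cdot)$, we have $(\Delta-\kappa)F=f$. By (\ref{E:Fund}) with $v=W(x,\cdot)$, we have $F(x)=W(x,0)=0$ for $x\in S$.

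So $\Delta F=\kappa F$ outside $B$, and $F$ vanishes on $S$ and at infinity. Since $\kappa\geq0$, the maximum principle, applied to the real and imaginary parts, gives $F=0$ outside $B$. That is, $F\in C_0^\infty(\cB)$.

Finally, let $x\in\cB$. By (\ref{E:Darb}), the function $v=\mR F(x,\cdot)-W(x,\cdot)$ solves the ordinary differential equation $(L-\kappa)v=0$. It vanishes for $r\geq2R$, hence identically. Thus $W=\mR F$ on $\cB\times\rN$.
\end{proof}

\section{The result on the sphere}\label{S:Sphere}

Now let $B$ be the ball of radius $R<\pi/2$ about $o=(1,0)$ in the unit sphere $\uS^n\subset\rN\times\rN^n$, $n\geq2$. We keep the notation of Section \ref{S:Intro}, with $\sin,\cos,\cot$ in place of $\sinh,\cosh,\coth$, and with
$$\mu(\lambda)=\rho^2-\lambda^2.$$
The variable $r$ runs over $(-\pi,\pi)$, radial integrals end at $\pi$, and $\mC_\tau$ is used only for $\tau<\pi$. Equation (\ref{E:Darb}) still holds, and $\mR F$ extends continuously to $r=\pi$ with $\mR F(x,\pi)=F(-x)$.

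\begin{theorem}\label{T:Sphere}
A function $g$ on $S\times[0,\pi]$ equals $\mR_Sf$ for some $f\in C_0^\infty(\cB)$ if and only if $g\in C_0^\infty(S\times[0,2R])$ and (\ref{E:Orth}) holds for every $k$.
\end{theorem}

For $n=2$ this is \cite[Theorem 4.1]{Ng}, with $\lambda$ shifted by $1/2$. As we recall it, the journal version of \cite{Ng} states the result for all $n$. We have compared proofs only with the arXiv version, and we claim no novelty for the statement.

Only Lemma \ref{L:Div} needs a different argument. The antipode takes the place of infinity.

\begin{lemma}\label{L:DivS}
Let $W(x,r)=u(s,r)Y(\theta)$, where $Y$ has degree $m$, $u(s,\cdot)\in\mC_{2R}$ for $0\leq s\leq R$, and $u(R,0)=0$. If $(L+\kappa_j)W\in\mM$ for some $0\leq j<m$, then $W\in\mM$.
\end{lemma}

\begin{proof}
We may take $W$ real. Let $(L+\kappa_j)W=\mR f$ with $f\in C_0^\infty(\cB)$. Setting $r=0$ shows that $f$ is a function of $s$ times $Y(\theta)$. The kernel of $\Delta+\kappa_j$ on $\uS^n$ consists of restrictions of polynomials of degree $j<m$, which are orthogonal to $Y$ for each fixed $s$. So $f$ is orthogonal to this kernel, and $(\Delta+\kappa_j)F=f$ has a smooth real solution. The $Y$-component of $F$ is a weighted average of the images of $F$ under $O(n)$, so it is also a smooth solution. We may thus assume $F=\Phi(s)Y(\theta)$. Here $\Phi(\pi)=0$, because $m\geq1$.

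For $x\in\cB$, the function $\mR F(x,\cdot)-W(x,\cdot)$ is smooth, even, and annihilated by $L+\kappa_j$. Hence it equals $c(x)h_{j+\rho}$ for some number $c(x)$. The function $h_{j+\rho}$ is a normalized Gegenbauer polynomial of degree $j$ in $\cos r$, so $h_{j+\rho}(\pi)=(-1)^j$. Taking $r=0$ and $r\to\pi$ gives
\begin{equation}\label{E:Anti}
F(x)-W(x,0)=c(x)=(-1)^jF(-x),\qquad x\in\cB.
\end{equation}
For $x\in S$, this yields $|\Phi(R)|=|\Phi(\pi-R)|$.

On $(R,\pi)$ we have
$$\Phi''+(n-1)\cot(s)\,\Phi'=\Big(\frac{m(m+n-2)}{\sin^2s}-\kappa_j\Big)\Phi.$$
The coefficient on the right is positive, since $\kappa_j\leq(m-1)(m+n-2)$. So $|\Phi|$ has no positive local maximum in $(R,\pi)$. If its maximum over $[R,\pi]$ were positive, it would be attained at $R$, and then also at the interior point $\pi-R$. Therefore $\Phi=0$ on $[R,\pi]$, and $F\in C_0^\infty(\cB)$. Now (\ref{E:Anti}) gives $c=0$, that is, $W=\mR F$.
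\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sphere}]
Necessity follows as in Section \ref{S:Intro}. For sufficiency, we list the changes to Section \ref{S:Proof}.

In Lemma \ref{L:Abel}, take $z=\cos r$, extend $v^*$ by zero to $z\leq-1$, and put $(Jv)^*(z)=\int_\rN v^*(z-\xi^2/2)\,d\xi$. Its inverse is $(2\pi)^{-1}\partial_zJ$. For $t\geq0$, polar coordinates show that $J^{n-1}v(t)$ is a fixed positive multiple of
$$\int_t^\pi v(r)(\cos t-\cos r)^{\rho-1}\sin r\,dr.$$
The Mehler--Dirichlet formula \cite[(14.12.1)]{NIST} states that, with $c_n>0$ depending only on $n$,
$$h_\lambda(r)\sin^{n-2}(r)=c_n\int_0^r(\cos t-\cos r)^{\rho-1}\cos(\lambda t)\,dt,\qquad 0<r<\pi.$$
By Fubini's theorem, (\ref{E:Abel}) holds with $\mA$ a positive multiple of $J^{n-1}$, where $\mA v$ is extended by zero to $|t|\geq\pi$.

Proposition \ref{P:Int} then follows as before, from the equation $V_{tt}=(\Delta-\rho^2)V$. In Proposition \ref{P:Mode}, take $Z_\zeta=(\zeta\cdot x')\partial_{x_0}-x_0\,\zeta\cdot\nabla_{x'}$. The equation for $H$ becomes $(z^2-1)H''+nzH'=-\mu H$, so the conclusion is $P_m(-L)U_Y\in\mM$. The factors of $P_m(-L)$ are multiples of $L+\kappa_j$ with $j<m$. The argument of Section \ref{S:End} therefore applies, with Lemma \ref{L:DivS} in place of Lemma \ref{L:Div}.
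\end{proof}

\end{document}
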